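\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\bS{\mathbb S}
\newcommand\bT{\mathbb T}
\newcommand\Sk{\operatorname{Sk}}
\newcommand\pair[2]{\langle #1,#2\rangle}

\title[An elementary proof of strong positivity]{An elementary proof of
strong positivity for the $4$-punctured sphere and the $1$-punctured torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bousseau proved that the structure constants of bracelets in the skein
algebra of the $4$-punctured sphere are polynomials with nonnegative
coefficients in $A^{\pm1}$ and four explicit central elements, and
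obtained a parallel statement for the $1$-punctured torus. His proof
passes through higher genus logarithmic Gromov--Witten theory. We give a
short algebraic proof of both statements from the Bullock--Przytycki
presentation. To each rational slope we attach two explicit expansions of
the skein algebra in a completed quantum torus. As the slope turns, each
lower order coefficient of a bracelet starts from zero, increases, and
then decreases back to zero. It is therefore nonnegative, and the
positivity of the structure constants follows.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper uses Laurent series and Farey fractions to prove the positivity
theorems that Bousseau \cite{Bou} obtained by counting curves in cubic
surfaces. The theorems and their earlier proofs are recalled in Section
\ref{sec:results}. The argument is outlined in Section
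\ref{sec:structure}, where we also say which of its ideas are borrowed.

\subsection{Results on positive bases}\label{sec:results}

\subsubsection{Skein algebras and bracelets}

Let $\bS$ be an oriented surface. Its skein algebra $\Sk_A(\bS)$ is
spanned over $\Z[A^{\pm1}]$ by the framed links in $\bS\times(-1,1)$,
modulo isotopy and the Kauffman bracket relations. The product is given by
stacking. The multicurves, that is, the isotopy classes of finite disjoint
unions of non-contractible simple closed curves on $\bS$, form a basis
\cite{Prz}.

Put $T_0=1$, and for $n\geq1$ let $T_n$ be the polynomial such that
$T_n(\lambda+\lambda^{-1})=\lambda^n+\lambda^{-n}$. If a multicurve
$\gamma$ consists of $n_j$ copies of each of the pairwise non-isotopic
curves $\gamma_j$, its \emph{bracelet} is
$\mathbf T(\gamma)=\prod_jT_{n_j}(\gamma_j)$. The bracelets form another
basis of $\Sk_A(\bS)$.

\subsubsection{Positivity of the bracelets basis}

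D.~Thurston conjectured that this basis has positive structure constants
\cite[Conjecture 4.20]{Thu}. For the closed torus, this follows from the
product-to-sum formula of Frohman and Gelca \cite{FG}. We consider the
$4$-punctured sphere $\bS_{0,4}$ and the $1$-punctured torus $\bS_{1,1}$.

\begin{thm}[Bousseau]\label{thm:bracelets}
In $\Sk_A(\bS_{0,4})$ and in $\Sk_A(\bS_{1,1})$, every product of two
bracelets is a $\Z_{\geq0}[A^{\pm1}]$-linear combination of bracelets.
\end{thm}

We know of three earlier proofs of Theorem \ref{thm:bracelets}.
\begin{enumerate}
\item Bousseau \cite{Bou} identifies the bracelets with the theta
functions of a quantum scattering diagram. The consistency of the diagram
and the computation of its walls come from the higher genus logarithmic
Gromov--Witten theory of a cubic surface, extending the genus zero work
\cite{GHKS}.
\item Mandel and Qin \cite{MQ} treat all surfaces with non-empty boundary.
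They identify the bracelets with theta functions of quantum cluster
algebras and apply the positivity theorem of Davison and Mandel \cite{DM}.
\item Arthamonov, Sarafannikov and Solovyev \cite{ArSS} treat closed
surfaces as well. They reduce the conjecture to products of two simple
closed curves by an elementary induction. For these products they use
Queffelec's positivity theorem \cite{Que}, which is proved by
categorification with $\mathfrak{gl}_2$ foams.
\end{enumerate}

\subsubsection{The stronger positivity results}

The main result of \cite{Bou} is finer than Theorem \ref{thm:bracelets}.
Write
\[
\bS_{1,1}=(\R^2\setminus\Z^2)/\Z^2,\qquad
\bS_{0,4}=(\R^2\setminus\tfrac12\Z^2)/(\Z^2\rtimes\{\pm1\}).
\]
For $u\in\Z^2$ primitive, let $\gamma_u=\gamma_{-u}$ be the image of a
line of direction $u$ missing the removed points. These are all the
non-contractible, non-peripheral simple closed curves. Set
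\[
\theta_{ku}=T_k(\gamma_u)\qquad(k\geq0),
\]
so that $\theta_0=1$ and $\theta_p=\theta_{-p}$ for all $p\in\Z^2$.

The peripheral curves are central. We call them $a_1,\dots,a_4$ on
$\bS_{0,4}$ and $\eta$ on $\bS_{1,1}$, and we let $K$ be the polynomial
ring that they generate over $\Z[A^{\pm1}]$. The $\theta_p$ with
$p\in\Z^2/\{\pm1\}$ form a $K$-basis of the skein algebra, and we write
\begin{equation}\label{eq:constants}
\theta_{p_1}\theta_{p_2}
=\sum_{p\in\Z^2/\{\pm1\}}C_{p_1,p_2}^p\,\theta_p,
\qquad C_{p_1,p_2}^p\in K.
\end{equation}
Number the punctures of $\bS_{0,4}$ so that $\gamma_{(1,0)}$ separates
$a_1,a_2$ from $a_3,a_4$, and $\gamma_{(0,1)}$ separates $a_1,a_3$ from
$a_2,a_4$. Put
\begin{gather*}
R_{1,0}=a_1a_2+a_3a_4,\qquad R_{0,1}=a_1a_3+a_2a_4,\qquad
R_{1,1}=a_1a_4+a_2a_3,\\
y=a_1a_2a_3a_4+a_1^2+a_2^2+a_3^2+a_4^2+(A^2-A^{-2})^2 .
\end{gather*}
On $\bS_{1,1}$, put $z=\eta+A^2+A^{-2}$.

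\begin{thm}[Bousseau]\label{thm:sphere}
For $\bS_{0,4}$, all the $C_{p_1,p_2}^p$ lie in
$\Z_{\geq0}[A^{\pm1}][R_{1,0},R_{0,1},R_{1,1},y]$.
\end{thm}

\begin{thm}[Bousseau]\label{thm:torus}
For $\bS_{1,1}$, all the $C_{p_1,p_2}^p$ lie in
$\Z_{\geq0}[A^{\pm1}][z]$.
\end{thm}

Theorem \ref{thm:sphere} was conjectured by Bakshi, Mukherjee, Przytycki,
Silvero and Wang \cite{BMPSW}. It imposes a stronger condition than
Theorem \ref{thm:bracelets}: for example, $y-6$ is a positive combination
of peripheral bracelets. To our knowledge, its only earlier proof is the
one in \cite{Bou}.

\subsection{Structure of the proof: charts and Farey fractions}
\label{sec:structure}

We prove the three theorems together. Besides the basis just described, we
use only the Bullock--Przytycki presentation \cite{BP} and the basic
properties of Farey fractions.

For each primitive $u\in\Z^2$ we write down two algebra morphisms
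$\rho_u^-$ and $\rho_u^+$ from the skein algebra to a completed quantum
torus. We call them \emph{charts}, and picture them just before and just
after the direction $u$, turning counterclockwise. Each structure constant
is one coefficient of $\rho_u^+(\theta_{p_1})\rho_u^+(\theta_{p_2})$ for a
suitable $u$. It is therefore enough to show that each $\theta_p$ has
positive coefficients in every chart. This follows from two facts.
\begin{enumerate}
\item The charts $\rho_u^-$ and $\rho_u^+$ differ by a wall-crossing
transformation built from an explicit series $f$ with positive
coefficients.
\item If $\det(u,v)=1$, then $\rho_u^+(\theta_p)$ and
$\rho_v^-(\theta_p)$ agree to high order.
\end{enumerate}
By (2), we can follow the coefficient of a fixed monomial along a Farey
sequence. It vanishes far out in both directions, and by (1) and an
induction it first increases and then decreases. So it is nonnegative
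throughout.

The picture of one positive wall in each rational direction is Bousseau's,
and $f$ is his wall function (see Remark \ref{rem:wall}). Reading a
structure constant from an expansion in the direction of the output is the
method of Gross, Hacking and Keel \cite{GHK}, and wall-crossing for such
expansions appears in \cite{GMN}. A single chart is a form of the
well-known representation by Askey--Wilson difference operators
\cite{Zhe,Obl}; for skein algebras of general surfaces, see \cite{DS}.
Inductions over the Farey tessellation are used in \cite{BP,BMPSW}. What
we add is the estimate (2) and the monotonicity argument. They replace the
consistency theorem, the Gromov--Witten computations and the broken lines
of \cite{Bou}. We do not recover the enumerative interpretation of the
skein algebra given there.

\subsection{Plan of the paper}

Section \ref{sec:prelim} fixes notation. In Section \ref{sec:charts} we
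state two results on the charts and deduce Theorems
\ref{thm:bracelets}--\ref{thm:torus} from them. These two results are
proved in Sections \ref{sec:construction} and \ref{sec:comparison}.

\section{Skein relations and quantum tori}\label{sec:prelim}

Section \ref{sec:presentation} recalls the presentation of the two skein
algebras in a common notation. Section \ref{sec:tori} describes the rings
in which the charts take their values.

\subsection{The Bullock--Przytycki presentation}\label{sec:presentation}

From now on, $\Sk$ denotes either of the two skein algebras. We define
$t$, $y$, and $R_u$ for $u$ primitive, as follows.
\begin{itemize}
\item For $\bS_{0,4}$, put $t=A^2$, keep $y$ as above, and let $R_u$ be
$R_{1,0}$, $R_{0,1}$ or $R_{1,1}$ according to the class of $u$ modulo
$2$.
\item For $\bS_{1,1}$, put $t=A$, $y=z$ and $R_u=0$.
\end{itemize}
Let $K_+\subset K$ be the set of polynomials in $t^{\pm1}$, $y$ and the
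$R_u$ with coefficients in $\Z_{\geq0}$. We write
$\pair uv=\det(u,v)$, and call $(u,v)$ an \emph{oriented basis} of $\Z^2$
if $\pair uv=1$.

\begin{thm}[{\cite[Theorems 2.1 and 3.1]{BP}; see also
\cite[\S2 and Lemma 3.1]{BMPSW}}]\label{thm:BP}
Let $(u,v)$ be an oriented basis. Then
\begin{equation}\label{eq:product}
\theta_u\theta_v=t\,\theta_{v+u}+t^{-1}\theta_{v-u}+R_{v+u}.
\end{equation}
Put $(u_1,u_2,u_3)=(u,v,u+v)$, with indices modulo $3$. The $K$-algebra
$\Sk$ is presented by the generators $\xi_i=\theta_{u_i}$ and the
relations
\begin{gather}
t\,\xi_i\xi_{i+1}-t^{-1}\xi_{i+1}\xi_i
=(t^2-t^{-2})\xi_{i+2}+(t-t^{-1})R_{u_{i+2}}\qquad(i=1,2,3),
\label{eq:comm}\\
\begin{aligned}
t\,\xi_1\xi_2\xi_3={}&t^2\xi_1^2+t^{-2}\xi_2^2+t^2\xi_3^2\\
&+tR_{u_1}\xi_1+t^{-1}R_{u_2}\xi_2+tR_{u_3}\xi_3+y-2(t^2+t^{-2}).
\end{aligned}\label{eq:cubic}
\end{gather}
\end{thm}

For $\bS_{1,1}$, relation \eqref{eq:cubic} is the expression of $\eta$ in
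terms of the generators. The sign of the last term of \eqref{eq:comm} is
forced by \eqref{eq:product}; it is misprinted in the arXiv version of
\cite{BP}. Reversing the orientation of the surface exchanges $A$ and
$A^{-1}$, which affects none of the theorems.

Substituting \eqref{eq:product} for $\xi_1\xi_2$ in \eqref{eq:cubic}
gives, for every oriented basis $(u,v)$, the \emph{exchange relation}
\begin{equation}\label{eq:exchange}
\theta_{u-v}\theta_{u+v}
=t^2(\theta_u^2-2)+t^{-2}(\theta_v^2-2)
+tR_u\theta_u+t^{-1}R_v\theta_v+y .
\end{equation}

\subsection{Quantum tori}\label{sec:tori}

Let $\bT$ be the $K$-algebra with basis $(x^w)_{w\in\Z^2}$ and product
$x^wx^{w'}=t^{\pair w{w'}}x^{w+w'}$. It has no zero divisors, as one sees
from lexicographically leading terms.

Let $u$ be primitive and put $s=x^{-u}$. We call $\pair uw$ the
\emph{weight} of $x^w$. If $x^w$ has weight $n$, then
\begin{equation}\label{eq:shift}
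x^ws=t^{2n}s\,x^w,\qquad x^{w-ju}=(t^ns)^jx^w\quad(j\in\Z).
\end{equation}
Choose $v$ with $\pair uv=1$. Allowing Laurent series in $s$ enlarges
$\bT$ to the algebra
\[
\bT_u=\bigoplus_{n\in\Z}K(\!(s)\!)\,x^{nv},\qquad
x^v\phi(s)=\phi(t^2s)\,x^v ,
\]
which is graded by weight. Its elements are the formal sums
$\sum_wc(w)x^w$ supported on finitely many half-lines $w_0-\Z_{\geq0}u$,
so it does not depend on $v$. We call such a sum \emph{positive} if all
the $c(w)$ lie in $K_+$. Products of positive elements are positive.

\section{Positivity from the charts $\rho_u^\pm$}\label{sec:charts}

The charts and their properties are stated in Section \ref{sec:def}. In
Section \ref{sec:deduction} we deduce the theorems of the introduction.

\subsection{The charts}\label{sec:def}

Let $(u,v)$ be an oriented basis. For $m\in\Z$, put
\[
s=x^{-u},\qquad X=s+s^{-1},\qquad \tau=t+t^{-1},\qquad
r=R_u,\qquad r_m=R_{v+mu},
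\]
and define the following power series in $s$:
\begin{gather}
g_m=\frac{Xr_{m+1}+\tau r_m}{X^2-\tau^2},\qquad
h_m(s)=\sum_{j\geq0}r_{m+1+j}\,s^j,\label{eq:gh}\\
f(s)=1+\frac{rs(1+s^2)+ys^2+s^3h_0(s)h_1(s)}
{(1-t^2s^2)(1-t^{-2}s^2)}.\label{eq:f}
\end{gather}
The sequences $r_m$, $g_m$, $h_m$ have period $2$. Thus $f$ depends only
on $u$, and $g_m$ only on $u$ and $v+mu$. Expanding the denominators as
geometric series, we see that
\[
g_m\in sK[\![s]\!],\qquad f\in1+sK_+[\![s]\!].
\]

\begin{thm}\label{thm:charts}
For every primitive $u$, there is a morphism of $K$-algebras
$\rho_u^+\colon\Sk\to\bT_u$ such that, for every $v$ with $\pair uv=1$,
\begin{equation}\label{eq:plus}
\rho_u^+(\theta_u)=x^u+x^{-u},\qquad
\rho_u^+(\theta_v)=x^v+g_0+f(t^{-1}s)\,x^{-v}.
\end{equation}
\end{thm}

The proof is in Section \ref{sec:construction}. As $f$ is invertible,
there is an automorphism of $\bT_u$ that fixes $K(\!(s)\!)$ and sends
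$x^v$ to $f(ts)x^v$. We define $\rho_u^-$ to be $\rho_u^+$ followed by
this automorphism. For $n\geq0$, the automorphism sends $x^{nv}$ to
$F_nx^{nv}$ and $x^{-nv}$ to $F_{-n}^{-1}x^{-nv}$, where
\[
F_{\pm n}=\prod_{j=1}^nf\bigl(t^{\pm(2j-1)}s\bigr)\in1+sK_+[\![s]\!].
\]
In particular, for every $v$ with $\pair uv=1$,
\begin{equation}\label{eq:minus}
\rho_u^-(\theta_u)=x^u+x^{-u},\qquad
\rho_u^-(\theta_v)=f(ts)\,x^v+g_0+x^{-v}.
\end{equation}
Moreover, for any $\xi\in\Sk$, the components of weight $n$ of its two
images satisfy the \emph{wall-crossing formula}
\begin{equation}\label{eq:wall}
\rho_u^+(\xi)_n=F_n\,\rho_u^-(\xi)_n\quad\text{if }n\leq0,\qquad
\rho_u^-(\xi)_n=F_n\,\rho_u^+(\xi)_n\quad\text{if }n\geq0 .
\end{equation}

The next result is proved in Section \ref{sec:comparison}.

\begin{thm}\label{thm:expansion}
Let $u$ be primitive, and let $p\in\Z^2$ satisfy $\pair pu>0$. Then
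\[
\rho_u^\pm(\theta_p)=x^p+x^{-p}+\sum_{\pair pw<0}c_u^\pm(w)\,x^w
\qquad\text{with }c_u^\pm(w)\in K_+ .
\]
\end{thm}

\begin{remark}\label{rem:wall}
The series $f$ is the function attached to the ray of direction $u$ in
\cite[\S3]{Bou}, except that the September 2020 version of that paper
prints $r_0^2r_1^2$ where the expansion of $h_0h_1$ gives $r_0^2+r_1^2$.
We do not use this comparison.
\end{remark}

\subsection{Application to the structure constants}\label{sec:deduction}

\begin{proof}[Proof of Theorems \ref{thm:sphere} and \ref{thm:torus}]
Write $p=ku$ with $u$ primitive and $k\geq0$, choosing any $u$ if $p=0$.
We claim that for every $p'\in\Z^2$ the element $\rho_u^+(\theta_{p'})$ is
positive, and that its coefficient of $x^p$ is $1$ if $p'=\pm p$ and $0$
otherwise.

If $p'\in\Z u$, this holds because $\rho_u^+(\theta_0)=1$ and
$\rho_u^+(\theta_{ju})=T_j(x^u+x^{-u})=x^{ju}+x^{-ju}$ for $j\geq1$.
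Otherwise, choose the sign of $p'$ so that $\pair{p'}u>0$. Then
$p\neq\pm p'$ and $\pair{p'}p\geq0$, and the claim follows from Theorem
\ref{thm:expansion}.

Now apply $\rho_u^+$ to \eqref{eq:constants}. By the claim,
$C_{p_1,p_2}^p$ is the coefficient of $x^p$ in
$\rho_u^+(\theta_{p_1})\rho_u^+(\theta_{p_2})$, and both factors are
positive. Hence $C_{p_1,p_2}^p\in K_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bracelets}]
Let $P\subset K$ be the $\Z_{\geq0}[A^{\pm1}]$-span of the bracelets of
the peripheral multicurves, including the empty one. It is closed under
products, since $T_mT_n=T_{m+n}+T_{m-n}$ and $T_n^2=T_{2n}+2$ for
$m>n\geq1$. For the torus it contains $z$. For the sphere it contains the
$R_u$ and
\[
y=a_1a_2a_3a_4+\sum_{j=1}^4T_2(a_j)+A^4+6+A^{-4}.
\]
Thus $K_+\subset P$. The bracelets are exactly the products of a
peripheral bracelet and some $\theta_p$, so the result follows from
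$C_{p_1,p_2}^p\in K_+$.
\end{proof}

\section{Construction of the charts}\label{sec:construction}

In this section we prove Theorem \ref{thm:charts} by checking the
relations of Theorem \ref{thm:BP}. Fix an oriented basis $(u,v)$, keep the
notation of Section \ref{sec:def}, and put
\[
Y_m=x^{v+mu}+g_m+f(t^{-1}s)\,x^{-v-mu}\in\bT_u .
\]
Replacing $A$ by $A^{-1}$ in each coefficient of a sum $\sum_wc(w)x^w$
defines an anti-automorphism of $\bT_u$, which we call \emph{reflection}.
It fixes $X$, $y$, $r$, $r_m$, $g_m$ and the coefficients $f_j$ of $f$. It
also fixes $Y_m$, because the last term of $Y_m$ equals
$\sum_jf_jx^{-v-(m+j)u}$ by \eqref{eq:shift}.

\begin{lem}\label{lem:linear}
For every $m\in\Z$, we have
\[
XY_m=tY_{m+1}+t^{-1}Y_{m-1}+r_{m+1},\qquad
Y_mX=t^{-1}Y_{m+1}+tY_{m-1}+r_{m+1}.
\]
\end{lem}

\begin{proof}
For either sign,
$Xx^{\pm(v+mu)}=t\,x^{\pm(v+(m+1)u)}+t^{-1}x^{\pm(v+(m-1)u)}$. This gives
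the first identity in weights $\pm1$. In weight $0$ it reads
\begin{equation}\label{eq:g}
Xg_m-\tau g_{m+1}=r_{m+1},
\end{equation}
which is immediate from \eqref{eq:gh}. The second identity is the
reflection of the first.
\end{proof}

\begin{lem}\label{lem:quadratic}
For every $m\in\Z$, we have
\[
Y_{m-1}Y_{m+1}=t^2(X^2-2)+t^{-2}(Y_m^2-2)+trX+t^{-1}r_mY_m+y .
\]
\end{lem}

\begin{proof}
Put $D_m=Y_{m-1}Y_{m+1}-t^{-2}Y_m^2-t^{-1}r_mY_m$. By Lemma
\ref{lem:linear},
\[
0=(Y_mX)Y_{m+1}-Y_m(XY_{m+1})=t(D_m-D_{m+1}),
\]
so $D_m=D_0$ for all $m$. The automorphism
$x^w\mapsto x^{w+2\pair uwu}$ of $\bT_u$ sends $Y_m$ to $Y_{m+2}$, and
therefore fixes $D_0$. By \eqref{eq:shift}, it multiplies the component of
weight $n$ by $(t^ns)^{-2n}$. Hence $D_0$ has weight $0$, and we may
compute it by keeping only the terms of weight $0$:
\[
D_0=(t^2s^2-t^{-2})f(ts)+(t^2s^{-2}-t^{-2})f(t^{-1}s)+G,
\]
where $G=g_1^2-t^{-2}g_0^2-t^{-1}r_0g_0$. Substituting
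$r_0=Xg_1-\tau g_0$ gives
\[
G=g_0^2+g_1^2-t^{-1}Xg_0g_1 .
\]

By \eqref{eq:g}, the series $k_m=g_m-t^{\mp1}sg_{m+1}$ satisfy
$k_m=sr_{m+1}+t^{\pm1}sk_{m+1}$. Iterating, we find
$k_m=s\,h_m(t^{\pm1}s)$, and so
\[
s^2h_0(t^{\pm1}s)\,h_1(t^{\pm1}s)=k_0k_1
=(1+t^{\mp2}s^2)g_0g_1-t^{\mp1}s(g_0^2+g_1^2).
\]
Inserting this in \eqref{eq:f}, we obtain
\begin{align*}
(t^2s^2-t^{-2})\bigl(f(ts)-1\bigr)
&=-\frac{r(t^{-1}s+ts^3)+s^2(y-g_0^2-g_1^2)+(ts+t^{-1}s^3)g_0g_1}
{1-s^2},\\
(t^2s^{-2}-t^{-2})\bigl(f(t^{-1}s)-1\bigr)
&=\frac{r(t^{-1}s+ts^{-1})+(y-g_0^2-g_1^2)+(ts+t^{-1}s^{-1})g_0g_1}
{1-s^2}.
\end{align*}
Since $s^{-1}-s^3=(1-s^2)X$, these two expressions add up to $trX+y-G$.
Therefore $D_0=t^2(X^2-2)-2t^{-2}+trX+y$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:charts}]
We check the relations of Theorem \ref{thm:BP} for the triple
$(X,Y_0,Y_1)$. Lemma \ref{lem:linear} with $m=0$ and $m=1$ gives
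\eqref{eq:comm} for $i=1$ and $i=3$. It also gives
\[
tXY_0Y_1=t^2Y_1^2+Y_{-1}Y_1+tr_1Y_1,\qquad
t^{-1}XY_1Y_0=Y_2Y_0+t^{-2}Y_0^2+t^{-1}r_0Y_0 .
\]
Replace $Y_{-1}Y_1$ using Lemma \ref{lem:quadratic}, and $Y_2Y_0$ using
the reflection of that lemma. The first equation becomes \eqref{eq:cubic},
and the difference of the two becomes
\[
X(tY_0Y_1-t^{-1}Y_1Y_0)=(t^2-t^{-2})X^2+(t-t^{-1})rX .
\]
As $X$ is invertible in $K(\!(s)\!)$, this gives \eqref{eq:comm} for
$i=2$.

So there is a morphism $\rho_u^+$ sending $\theta_u,\theta_v,\theta_{v+u}$
to $X,Y_0,Y_1$. By \eqref{eq:product} and Lemma \ref{lem:linear}, the
sequences $\rho_u^+(\theta_{v+mu})$ and $Y_m$ satisfy the same three-term
recursion, so they agree for all $m\in\Z$. This is \eqref{eq:plus}.
\end{proof}

\section{Comparison of the charts}\label{sec:comparison}

It remains to prove Theorem \ref{thm:expansion}. We compare neighbouring
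charts in Section \ref{sec:neighbours}, and follow a coefficient along a
Farey sequence in Section \ref{sec:end}.

Fix $p=kq$, with $q$ primitive and $k\geq1$. We call $\ell(w)=\pair qw$
the \emph{height} of $w$ and of $x^w$, and we put $|w|=|\ell(w)|$. Let $U$
be the set of primitive vectors of positive height. All the $\bT_u$ with
$u\in U$ are subalgebras of a single algebra, formed by the sums
$\sum_wc(w)x^w$ that have finitely many terms above any given height. The
\emph{degree} of a nonzero sum is the largest height of its terms. Degrees
add under multiplication, because $\bT$ has no zero divisors. We write
$O(d)$ for an element with no term of height greater than $d$. Finally,
put $e_w=x^w+x^{-w}$, which has degree $|w|$.

\subsection{Neighbouring charts}\label{sec:neighbours}

\begin{lem}\label{lem:neighbours}
Let $u,v\in U$ satisfy $\pair uv=1$, and put $N=\ell(u)+\ell(v)$. Then
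\[
\rho_u^+(\theta_p)=e_p+O(-1),\qquad
\rho_v^-(\theta_p)=\rho_u^+(\theta_p)+O(-N).
\]
\end{lem}

\begin{proof}
Put $\rho=\rho_u^+$, $\rho'=\rho_v^-$ and $\delta=\rho'-\rho$. We show
that every primitive $\alpha\in\Z^2$ satisfies
\begin{equation}\label{eq:estimate}
\rho(\theta_\alpha)=e_\alpha+O(|\alpha|-1),\qquad
\delta(\theta_\alpha)=O(|\alpha|-N).
\end{equation}
These estimates imply that $\rho(\theta_\alpha)$ and
$\rho'(\theta_\alpha)$ both have degree exactly $|\alpha|$.

Formula \eqref{eq:plus}, and formula \eqref{eq:minus} for the oriented
bases $(v,-u)$ and $(v,-u-v)$, give
\begin{align*}
\rho(\theta_u)&=e_u,&
\rho(\theta_\alpha)&=e_\alpha+O(-\ell(u))\quad
\text{for }\alpha=v,\ u+v,\\
\rho'(\theta_v)&=e_v,&
\rho'(\theta_\alpha)&=e_\alpha+O(-\ell(v))\quad
\text{for }\alpha=u,\ u+v.
\end{align*}
So \eqref{eq:estimate} holds for $u$, $v$ and $u+v$.

These three vectors form a triangle of the Farey tessellation, whose
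vertices are the primitive vectors up to sign. Any triangle is reached
from this one by finitely many flips, and every flip can be written as
$\{\alpha,\beta,\alpha+\beta\}\to\{\alpha,\beta,\alpha-\beta\}$ with
$\pair\alpha\beta=1$. We therefore assume \eqref{eq:estimate} for
$\alpha$, $\beta$, $\alpha+\beta$, and prove it for $\alpha-\beta$.

Put $d=\max(|\alpha|,|\beta|)$. Then $d\geq1$ and
$|\alpha-\beta|+|\alpha+\beta|=2d$. Let
$E=\theta_{\alpha-\beta}\theta_{\alpha+\beta}$. The exchange relation
\eqref{eq:exchange} and the estimates for $\alpha$ and $\beta$ give
\[
\rho(E)=t^2e_{2\alpha}+t^{-2}e_{2\beta}+O(2d-1)
=e_{\alpha-\beta}e_{\alpha+\beta}+O(2d-1),
\qquad\delta(E)=O(2d-N).
\]
With the estimates for $\alpha+\beta$, we get
\[
\bigl(\rho(\theta_{\alpha-\beta})-e_{\alpha-\beta}\bigr)
\rho(\theta_{\alpha+\beta})
=\rho(E)-e_{\alpha-\beta}\,\rho(\theta_{\alpha+\beta})=O(2d-1).
\]
Since $\rho(\theta_{\alpha+\beta})$ has degree $2d-|\alpha-\beta|$, this
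proves the first estimate for $\alpha-\beta$. In particular
$\rho(\theta_{\alpha-\beta})$ has degree $|\alpha-\beta|$, and so
\[
\delta(\theta_{\alpha-\beta})\,\rho'(\theta_{\alpha+\beta})
=\delta(E)-\rho(\theta_{\alpha-\beta})\,\delta(\theta_{\alpha+\beta})
=O(2d-N).
\]
The second estimate follows in the same way.

Now take $\alpha=q$, which has height $0$. Then
$\rho(\theta_q)=e_q+O(-1)$ and $\rho'(\theta_q)=\rho(\theta_q)+O(-N)$. The
elements $O(0)$ form a ring, in which the elements $O(-1)$ and the
elements $O(-N)$ form two-sided ideals. We may therefore apply $T_k$ to
both congruences. As $T_k(\theta_q)=\theta_p$ and $T_k(e_q)=e_p$, the
lemma follows.
\end{proof}

\subsection{End of the proof of positivity}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:expansion}]
Every $u\in U$ is the first vector of an oriented basis contained in $U$,
and also the second vector of one: complete $u$ to a basis and add a large
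multiple of $u$ to the other vector. So Lemma \ref{lem:neighbours} gives
\begin{equation}\label{eq:leading}
\rho_u^\pm(\theta_p)=x^p+x^{-p}+O(-1)\qquad\text{for all }u\in U.
\end{equation}
For any $w\in\Z^2$, let $c_u^\pm(w)$ be the coefficient of $x^w$ in
$\rho_u^\pm(\theta_p)$. We prove that $c_u^\pm(w)\in K_+$, for all
$u\in U$ and both signs, by descending induction on $\ell(w)$. The case
$\ell(w)\geq0$ is \eqref{eq:leading}.

Fix $w$ with $\ell(w)=-n<0$. For $u\in U$ and $j\geq1$, the coefficients
$c_u^\pm(w+ju)$ lie in $K_+$ by induction. Compare the coefficients of
$x^w$ in the wall-crossing formula \eqref{eq:wall}. The factors in that
formula lie in $1+x^{-u}K_+[\![x^{-u}]\!]$, so
\begin{equation}\label{eq:monotone}
\begin{aligned}
c_u^+(w)-c_u^-(w)&\in K_+\quad\text{if }\pair uw\leq0,\\
c_u^-(w)-c_u^+(w)&\in K_+\quad\text{if }\pair uw\geq0 .
\end{aligned}
\end{equation}

Take coordinates with respect to an oriented basis whose first vector is
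$q$. Then $\ell$ is the second coordinate, $w=(m,-n)$ for some $m\in\Z$,
and the vectors $(a,b)\in U$ correspond to the reduced fractions $a/b$.
Let $M\geq n$ be an integer. List the vectors of $U$ of height at most $M$
as $(u_i)_{i\in\Z}$, in decreasing order of their fractions. By the basic
properties of Farey sequences \cite[Theorems 28 and 30]{HW},
\[
\pair{u_i}{u_{i+1}}=1,\qquad\ell(u_i)+\ell(u_{i+1})>M\geq n .
\]
Lemma \ref{lem:neighbours} therefore gives
$c_{u_i}^+(w)=c_{u_{i+1}}^-(w)$. Call this common value $c_i$. The
sequence $(c_i)_{i\in\Z}$ has two properties.

\emph{It increases and then decreases.} For $u=(a,b)$, we have
$\pair uw=-bn\,(a/b+m/n)$. So there is an index $i_0$ such that
$\pair{u_i}w\leq0$ for $i\leq i_0$ and $\pair{u_i}w>0$ for $i>i_0$. By
\eqref{eq:monotone},
\begin{equation}\label{eq:unimodal}
c_i-c_{i-1}\in K_+\quad\text{for }i\leq i_0,\qquad
c_{i-1}-c_i\in K_+\quad\text{for }i>i_0 .
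\end{equation}

\emph{It has zeros arbitrarily far out in both directions.} Each vector
$u=(a,1)$ is one of the $u_i$, and $(u,-q)$ is an oriented basis. By
\eqref{eq:plus}, only the weights $-1,0,1$ occur in $\rho_u^+(\theta_q)$.
Hence only weights between $-k$ and $k$ occur in
$\rho_u^+(\theta_p)=T_k(\rho_u^+(\theta_q))$. The weight of $x^w$ is
$-an-m$, so $c_u^+(w)=0$ when $|a|$ is large.

If $i\leq i_0$, choose $j<i$ with $c_j=0$. If $i>i_0$, choose $j>i$ with
$c_j=0$. In both cases $c_i=c_i-c_j$ is a sum of differences from
\eqref{eq:unimodal}, so $c_i\in K_+$. Thus $c_u^\pm(w)\in K_+$ for every
$u\in U$ of height at most $M$. As $M$ can be taken arbitrarily large,
this completes the induction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ArSS}
S.~Arthamonov, D.~Sarafannikov and D.~Solovyev,
\emph{Proof of Thurston's positivity conjecture},
arXiv:2612.36669 (2026).

\bibitem{BMPSW}
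R.~P.~Bakshi, S.~Mukherjee, J.~H.~Przytycki, M.~Silvero and X.~Wang,
\emph{On multiplying curves in the Kauffman bracket skein algebra of the
thickened four-holed sphere}, arXiv:1805.06062 (2018).

\bibitem{Bou}
P.~Bousseau,
\emph{Strong positivity for the skein algebras of the $4$-punctured sphere
and of the $1$-punctured torus},
Comm. Math. Phys. \textbf{398} (2023), 1--58; arXiv:2009.02266.

\bibitem{BP}
D.~Bullock and J.~H.~Przytycki,
\emph{Multiplicative structure of Kauffman bracket skein module
quantizations},
Proc. Amer. Math. Soc. \textbf{128} (2000), 923--931; arXiv:math/9902117.

\bibitem{DM}
B.~Davison and T.~Mandel,
\emph{Strong positivity for quantum theta bases of quantum cluster
algebras}, Invent. Math. \textbf{226} (2021), 725--843.

\bibitem{DS}
R.~Detcherry and R.~Santharoubane,
\emph{An embedding of skein algebras of surfaces into localized quantum
tori from Dehn--Thurston coordinates},
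Geom. Topol. \textbf{29} (2025), 313--348.

\bibitem{FG}
C.~Frohman and R.~Gelca,
\emph{Skein modules and the noncommutative torus},
Trans. Amer. Math. Soc. \textbf{352} (2000), 4877--4888.

\bibitem{GMN}
D.~Gaiotto, G.~W.~Moore and A.~Neitzke,
\emph{Framed BPS states},
Adv. Theor. Math. Phys. \textbf{17} (2013), 241--397.

\bibitem{GHK}
M.~Gross, P.~Hacking and S.~Keel,
\emph{Mirror symmetry for log Calabi--Yau surfaces I},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{122} (2015), 65--168.

\bibitem{GHKS}
M.~Gross, P.~Hacking, S.~Keel and B.~Siebert,
\emph{The mirror of the cubic surface}, arXiv:1910.08427 (2019).

\bibitem{HW}
G.~H.~Hardy and E.~M.~Wright,
\emph{An introduction to the theory of numbers},
sixth edition, Oxford University Press, 2008.

\bibitem{MQ}
T.~Mandel and F.~Qin,
\emph{Bracelets bases are theta bases}, arXiv:2301.11101 (2023).

\bibitem{Obl}
A.~Oblomkov,
\emph{Double affine Hecke algebras of rank $1$ and affine cubic surfaces},
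Int. Math. Res. Not. (2004), no.~18, 877--912.

\bibitem{Prz}
J.~H.~Przytycki,
\emph{Skein modules of $3$-manifolds},
Bull. Polish Acad. Sci. Math. \textbf{39} (1991), 91--100.

\bibitem{Que}
H.~Queffelec,
\emph{$\mathfrak{gl}_2$ foam functoriality and skein positivity},
arXiv:2209.08794 (2022).

\bibitem{Thu}
D.~P.~Thurston,
\emph{Positive basis for surface skein algebras},
Proc. Natl. Acad. Sci. USA \textbf{111} (2014), 9725--9732.

\bibitem{Zhe}
A.~S.~Zhedanov,
\emph{``Hidden symmetry'' of Askey--Wilson polynomials},
Theoret. and Math. Phys. \textbf{89} (1991), 1146--1157.

\end{thebibliography}

\end{document}
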